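\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{romexample}{Example}
\renewcommand{\theromexample}{\Roman{romexample}}

\newcommand{\ep}{\epsilon}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\sC}{\mathsf{C}}
\DeclareMathOperator{\JK}{JK}
\DeclareMathOperator{\eu}{eu}
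\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Instantons and lattice sums for integrated correlators]{Orthogonal and symplectic instantons and lattice sums for integrated correlators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 81T60, 11F37. Secondary: 14D21, 33C45, 60B20}
\keywords{Instanton counting, integrated correlator, Jeffrey--Kirwan residue, Laguerre polynomial, lattice sum, S-duality}

\begin{abstract}
We determine, for every instanton number, the leading term in the mass of the $\mathcal N=2^*$ instanton integrals of $SO(n)$ and $USp(2N)$. From this we deduce the conjecture of Dorigoni, Green and Wen that the integrated correlators of $\mathcal N=4$ Yang--Mills theory with these gauge groups are two-dimensional lattice sums. Their Goddard--Nuyts--Olive duality and their Laplace-difference equations follow.
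\end{abstract}

\maketitle

\section{Introduction}

Few quantities in four-dimensional gauge theory can be written down at every value of the coupling $\tau=\tau_1+i\tau_2$. A striking exception is the formula of Dorigoni, Green and Wen \cite{DGW1}
\begin{equation}\label{su2}
\CC_{SU(2)}(\tau)=\int_0^\infty \frac{9t-30t^2+9t^3}{2(1+t)^5}\,\Theta(t;\tau)\,dt,\qquad
\Theta(t;\tau):=\sum_{(c,d)\in\mathbb Z^2}e^{-\pi t|c+d\tau|^2/\tau_2}.
\end{equation}
Its right-hand side is visibly invariant under $SL_2(\mathbb Z)$. Its left-hand side is the \textit{integrated correlator} of \cite{BCPW}, namely $\frac14\Delta_\tau\partial_m^2\log\mathcal Z_G|_{m=0}$. Here $\Delta_\tau=\tau_2^2(\partial_{\tau_1}^2+\partial_{\tau_2}^2)$, and $\mathcal Z_G$ is Pestun's partition function \cite{Pestun} with gauge group $G$ and mass $m$. Following \cite{DGW1,DGW2}, we take the mass derivative under Pestun's integral, one instanton number at a time. Thus, with $\qq=e^{2\pi i\tau}$,
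\begin{equation}\label{def_C}
\CC_G(\tau):=\frac14\Delta_\tau\Big(-\sum_{\alpha}\big\langle(\log H)''(\alpha(a))\big\rangle+\sum_{k\geq1}(\qq^k+\bar\qq^k)\big\langle\partial_m^2Z_k|_{m=0}\big\rangle\Big).
\end{equation}
In this formula $\alpha$ runs over the roots of $G$, $H(z)=\prod_{p\geq1}(1+z^2/p^2)^pe^{-z^2/p}$, and $\langle\cdot\rangle$ is the average over $a\in\mathbb R^N$ with density proportional to $e^{-2\pi\tau_2(a,a)}\prod_{\alpha>0}\alpha(a)^2$. The roots of $SO(2N)$ are $\pm a_j\pm a_l$ with $j<l$; for $SO(2N+1)$ one adds $\pm a_j$, and for $USp(2N)$ one adds $\pm2a_j$. We take $(a,a)=\sum a_j^2$ for orthogonal groups and $(a,a)=2\sum a_j^2$ for symplectic groups. Finally, $Z_k$ is the $k$-instanton integral, a contour integral whose dimension grows with $k$ (Definition \ref{def_Z}).

For unitary groups, $Z_k$ is a sum over Young diagrams, and Chester, Green, Pufu, Wang and Wen \cite{CGPWW} found that its $m^2$-term is governed by rectangular diagrams. The orthogonal and symplectic integrals are much less tractable. Here the first sum in \eqref{def_C} was computed by Alday, Chester and Hansen \cite{ACH}. Dorigoni, Green and Wen \cite{DGW2} evaluated the term $k=1$, and the terms $k=2,3$ for some groups of small rank. They then conjectured that
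\begin{equation}\label{conj}
\CC_G(\tau)=\int_0^\infty\big(B^1_G(t)\,\Theta(t;\tau)+B^2_G(t)\,\Theta(t;2\tau)\big)\,dt,
\end{equation}
with rational functions $B_G^1,B_G^2$ determined by a recursion in the rank. Later work on large rank \cite{DGWX} and on exceptional groups \cite{DV} builds on this ansatz. We know of no earlier evaluation of the $k$-th term for general $k$. In this article we evaluate all of them and prove the conjecture.

To state the result, let $\theta=t\frac{d}{dt}$. If $\psi(x)$ is a polynomial times $e^{-x}$, then $g(t)=\int_0^\infty e^{-x}\psi(tx)\,dx$ is a rational function, and we put
\begin{equation}\label{def_L}
B_\psi(t):=-\frac14\,\theta\Big(\theta+\frac12\Big)(\theta+1)\Big(g(t)-\frac{g(1/t)}t\Big),\qquad
\LL[\psi](\tau):=\int_0^\infty B_\psi(t)\,\Theta(t;\tau)\,dt.
\end{equation}
Let $l_j(x)=e^{-x/2}L_j(x)$, where $L_j$ is the Laguerre polynomial, and let
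$$\lambda_n:=l_{n-2}+l_{n-4}+l_{n-6}+\cdots,$$
the sum being over non-negative indices.

\begin{theorem}\label{main}
For every $N\geq1$ the series in \eqref{def_C} converges, and
\begin{align*}
\CC_{SO(2N)}(\tau)&=\LL[2\lambda_{2N}^2](\tau),\\
\CC_{SO(2N+1)}(\tau)&=\LL[2\lambda_{2N+1}^2](\tau)+\LL[\lambda_{2N+1}(2x)](2\tau),\\
\CC_{USp(2N)}(\tau)&=\LL[\lambda_{2N+1}(2x)](\tau)+\LL[2\lambda_{2N+1}^2](2\tau).
\end{align*}
In particular, $\CC_{SO(2N)}$ is $SL_2(\mathbb Z)$-invariant and $\CC_{SO(2N+1)}(-\frac1{2\tau})=\CC_{USp(2N)}(\tau)$.
\end{theorem}

The last relation is Goddard--Nuyts--Olive duality. For $USp(2)$ the theorem returns \eqref{su2}, and in rank two it gives
$$\CC_{SO(5)}(\tau)=\CC_{USp(4)}(\tau)=\int_0^\infty\frac{15t(1-8t+14t^2-8t^3+t^4)}{(1+t)^7}\big(\Theta(t;\tau)+\Theta(t;2\tau)\big)\,dt,$$
although the two groups have quite different instanton integrals.

In \cite{DGW2} the conjectural answer is specified by Laplace-difference equations. They involve the lattice sums $\mathcal U_n$ attached to $SU(n)$ in \cite{DGW1}: $\mathcal U_1=0$, $\mathcal U_2$ is the integral in \eqref{su2}, and
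\begin{equation}\label{su_rec}
\Delta_\tau\mathcal U_n=n(n-1)\,\mathcal U_{n+1}-2(n^2-1)\,\mathcal U_n+n(n+1)\,\mathcal U_{n-1}\qquad(n\geq2).
\end{equation}

\begin{corollary}\label{laplace}
Put $\CC_G=0$ when $G$ has rank zero. For $n\geq2$, with $n$ even in the second line,
\begin{align*}
\Delta_\tau\CC_{SO(n)}&=\tfrac{n(n-1)}4\big(\CC_{SO(n+2)}-2\CC_{SO(n)}+\CC_{SO(n-2)}\big)+n\,\mathcal U_{n-1}(\tau)-(n-1)\,\mathcal U_n(\tau),\\
\Delta_\tau\CC_{USp(n)}&=\tfrac{n(n+1)}4\big(\CC_{USp(n+2)}-2\CC_{USp(n)}+\CC_{USp(n-2)}\big)+(n+1)\,\mathcal U_{n}(2\tau)-n\,\mathcal U_{n+1}(2\tau).
\end{align*}
\end{corollary}

These are the equations \cite[(3.2), (3.3)]{DGW2}. The initial values $\CC_{SO(2)}=0$, $\CC_{SO(3)}(\tau)=\mathcal U_2(2\tau)$ and $\CC_{USp(2)}=\mathcal U_2$ also agree with those used there. So the lattice sums of Theorem \ref{main} are exactly the conjectured ones.

Our method is to keep four equivariant parameters $\ep_1,\dots,\ep_4$ free, although \eqref{def_C} only needs the values $(1,1,-1+im,-1-im)$. In the larger space there is a plane, $\ep_3=-\ep_1$, $\ep_4=-\ep_2$, on which instantons are expected not to contribute \cite{OP,MNT}. Along it, the order of vanishing of a residue is essentially a sum of squares. Only rectangles survive to first order, and on a rectangle the integrand telescopes to its four corners. For instance, we find for $USp(2N)$ and every odd $k$
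$$\partial_m^2Z_k|_{m=0}=\frac12\sum_{pq=k}(p\partial_p-q\partial_q)\Big[\Big(\frac1p-\frac1q\Big)\prod_{j=1}^N\frac{(p-q)^2+4a_j^2}{(p+q)^2+4a_j^2}\Big].$$
To return to the original parameters we need a regularity theorem for $Z_k$, which we prove by equivariant intersection theory.

Two things lie outside the scope of our argument. We do not study the convergence of $\sum Z_k\qq^k$ for $m\neq0$, which \eqref{def_C} does not require. We also do not treat the exceptional groups of \cite{DV}, for which no comparable contour integral is available.

Section 2 deals with the instanton integrals and ends with their first-order term. Section 3 carries out the average over $a$ and the sum over $k$ for each of the three families, and then proves Corollary \ref{laplace}.

\section{Instanton integrals}

\subsection{Definition and basic properties}
Consider a rational function
$$F(\phi)=\frac{F_0(\phi)}{\prod_j(\ell_j(\phi)+c_j)},\qquad\phi\in\mathbb C^r,$$
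where $F_0$ is a polynomial and the $\ell_j$ are non-zero integral linear forms. Fix a generic real linear form $\eta$. A set $\beta$ of $r$ indices is \textit{admissible} if the $\ell_j$, $j\in\beta$, are independent and $\eta$ is a positive combination of them. Let $\phi_\beta$ be the common zero of the $\ell_j+c_j$, $j\in\beta$. For generic $c=(c_j)$, the \textit{Jeffrey--Kirwan residue} is
\begin{equation}\label{JK}
\JK_\eta F:=\sum_{\beta\text{ admissible}}\frac{F_0(\phi_\beta)}{|\det(\ell_j)_{j\in\beta}|\prod_{j\notin\beta}(\ell_j(\phi_\beta)+c_j)}.
\end{equation}
This is the standard form of the rule ``assume $\operatorname{Re}c_j>0$, integrate along the imaginary axes, and close the contours one after another''. Our results hold for every generic $\eta$. The next lemma collects well-known properties, cf.\ \cite{BV,BoV}.

\begin{lemma}\label{JK_lemma}
\begin{enumerate}[label=(\alph*),leftmargin=*]
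\item The denominator of $\JK_\eta F$ is a product of non-zero forms $\sum n_jc_j$ with $n_j\geq0$ and $\sum n_j\ell_j=0$. Hence $\JK_\eta F$ is regular when all $\operatorname{Re}c_j>0$, and it is a polynomial in $c$ if the $\ell_j$ lie in an open half-space.
\item Let $\xi\in\mathbb Z^r$ be primitive. When $\eta$ crosses the wall $\eta(\xi)=0$ at a generic point $\eta_0$, in the positive direction, $\JK_\eta F$ jumps by $\JK_{\eta_0}F_\xi$. Here $F_\xi$ is the coefficient of $t^{-1}$ in $F(\phi+t\xi)$ at $t=\infty$, viewed as a function on $\mathbb C^r/\mathbb C\xi$.
\item Let $c=c^0+s\gamma$ with all $\gamma_j>0$, and let $F_0$ depend analytically on $s$. For each vertex $v$ of the arrangement $\{\ell_j+c_j^0=0\}$ expand $s^rF(v+su)=\sum_ds^dF_{v,d}(u)$. Then the Laurent expansion of $\JK_\eta F$ at $s=0$ is $\sum_v\sum_ds^d\JK_\eta F_{v,d}$.
\end{enumerate}
\end{lemma}
\begin{proof}
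(a) Each denominator in \eqref{JK} is a form $\sum n_jc_j$ with $\sum n_j\ell_j=0$. Insert the factor $e^{s\eta(\phi_\beta)}$ into \eqref{JK}. For $s>0$, Brion's formula identifies the result with $F_0(\partial_\eta)$ applied to the integral of $e^{-\sum c_jy_j}$ over $\{y\geq0:\sum y_j\ell_j=\eta\}$, evaluated at $s\eta$. This is holomorphic for $\operatorname{Re}c_j>0$. So a form whose $n_j$ have mixed signs is not a pole for $s>0$, nor therefore for $s=0$.

(b) The sets that are gained or lost have the form $\beta'\cup\{j\}$, where $\beta'$ is admissible for $\eta_0$ inside the wall. The sign of $\ell_j(\xi)$ decides which of the two happens. Summing over $j$ gives the sum of all residues along a line of direction $\xi$.

(c) For generic $\gamma$, group the terms of \eqref{JK} according to $v=\lim_{s\to0}\phi_\beta$. By (a), the resulting identities between Laurent coefficients extend to all positive $\gamma$.
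\end{proof}

Let $U$ be the defining representation of $G$. Its weights are $\pm x_1,\dots,\pm x_N$, together with $0$ for $SO(2N+1)$. Put $\Pi(z)=\prod_j(z^2-x_j^2)$, and let $\Pi_U(z)$ be $z\Pi(z)$ for $SO(2N+1)$ and $\Pi(z)$ otherwise. If $G$ is orthogonal, let $V$ be a symplectic space of dimension $2k$ and put $\kappa=-1$. If $G$ is symplectic, let $V$ be an orthogonal space of dimension $k$ and put $\kappa=1$. Write $\dim V=2r+\nu$ with $\nu\in\{0,1\}$. We abbreviate
$$\ep_{ab}=\ep_a+\ep_b,\qquad\ep_\pm=\frac{\ep_1\pm\ep_2}2,\qquad\mu=\frac{\ep_3-\ep_4}2,\qquad\sigma=\ep_1+\ep_2+\ep_3+\ep_4,$$
$$\Psi(z)=\frac{z^2(z^2-\ep_{12}^2)(z^2-\ep_{13}^2)(z^2-\ep_{14}^2)}{\prod_{a=1}^4(z^2-\ep_a^2)},\qquad
f(z)=\frac{\Pi_U(z+\mu)\Pi_U(z-\mu)}{\Pi_U(z+\ep_+)\Pi_U(z-\ep_+)},$$
$$w_{-1}(z)=\frac{4z^2(4z^2-\ep_{12}^2)}{(4z^2-\ep_3^2)(4z^2-\ep_4^2)},\qquad
w_{1}(z)=\frac{(4z^2-\ep_{13}^2)(4z^2-\ep_{14}^2)}{(4z^2-\ep_1^2)(4z^2-\ep_2^2)}.$$

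\begin{definition}\label{def_Z}
The \textit{$k$-instanton integral} \cite{NS,BFFLM} is
\begin{multline*}
Z_k:=\frac1{2^rr!}\Big(\frac{\ep_{12}\ep_{13}\ep_{14}}{\ep_1\ep_2\ep_3\ep_4}\Big)^r\Big(-\frac{\ep_{13}\ep_{14}\,\Pi(\mu)}{2\ep_1\ep_2\,\Pi(\ep_+)}\Big)^\nu\\
\times\JK_\eta\Big[\prod_{i<j}\Psi(\phi_i-\phi_j)\Psi(\phi_i+\phi_j)\prod_{i=1}^r\Psi(\phi_i)^\nu w_\kappa(\phi_i)f(\phi_i)\Big].
\end{multline*}
The denominator is split into linear factors whose constants $c_j$ are $\ep_a$, $\ep_+$ or $\ep_+\pm x_l$. In \eqref{def_C} one restricts $Z_k$ to $\sigma=0$ and then puts $\ep=(1,1,-1+im,-1-im)$ and $x_j=ia_j$.
\end{definition}

We shall see that these specializations are legitimate. The minus sign in the second bracket fixes the origin of $\tau_1$ so that $USp(2)$ agrees with $SU(2)$. An overall factor of $1+\sum Z_k\qq^k$ that is independent of $a$ would only add a harmonic function inside \eqref{def_C}.

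The integrand has the following meaning. Let $K$ be $Sp(V)$ or $SO(V)$; the weights of $V$ are the $\pm\phi_i$, and $0$ if $\nu=1$. Let $\mathfrak k$ and $\mathfrak s$ be the spaces of skew-adjoint and self-adjoint endomorphisms of $V$. Thus $(\mathfrak k,\mathfrak s)$ is $(\operatorname{Sym}^2V,\Lambda^2V)$ if $\kappa=-1$ and $(\Lambda^2V,\operatorname{Sym}^2V)$ if $\kappa=1$. Indicating a shift of all weights by a subscript, put
\begin{align*}
W&=\mathfrak s_{\ep_1}\oplus\mathfrak s_{\ep_2}\oplus\mathfrak k_{\ep_3}\oplus\mathfrak k_{\ep_4}\oplus\Hom(U,V)_{\ep_+},\\
E_2&=\mathfrak k_{\ep_{12}},\qquad E_3=\mathfrak s_{\ep_{13}},\qquad E_4=\mathfrak s_{\ep_{14}},\qquad E=\Hom(U,V)_\mu\oplus E_2\oplus E_3\oplus E_4.
\end{align*}
Write $\eu$ for the product of the weights, and $\varrho$ for the product of all roots of $K$. Then
\begin{equation}\label{geom}
Z_k=\frac{(-1)^\nu}{2^{r+\nu}r!}\,\JJ(\eu E),\qquad\text{where}\quad\JJ(\gamma):=\JK_\eta\frac{\varrho\,\gamma}{\eu W}\quad\text{for }\gamma\in\mathbb Q[\phi,\ep,x].
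\end{equation}

\subsection{Location of the poles}
Write points of $W$ as $(X_1,X_2,X_3,X_4,I)$, and let $I^*:V\to U$ be the adjoint of $I$. The \textit{basic invariants} are the traces of non-empty words in the $X_a$ and the entries, in a weight basis, of $I^*wI$ for arbitrary words $w$. By the first fundamental theorem \cite{Procesi}, their common zero set is the null cone of $K$.

We identify $\mathbb Q[\phi,\ep,x]$ with the rational torus-equivariant Chow ring of $W$ \cite{EG}. For a closed invariant set $Y\subset W$, let $\mathfrak a(Y)$ be the ideal of classes pushed forward from $Y$. Equivalently, these are the classes that vanish on $W\setminus Y$.

\begin{lemma}\label{support}
Let $\ell$ be a linear form in $\ep$. Suppose that the basic invariants whose weight is not proportional to $\ell$ have no common zero on $Y$ outside the null cone. Then $\ell$ is not a pole of $\JJ(\gamma)$ for any $\gamma\in\mathfrak a(Y)$.
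\end{lemma}
\begin{proof}
Finitely many of these invariants suffice; let $\rho$ be the product of their weights. Intersecting with their divisors shows that $\rho\gamma$ is pushed forward from the null cone.

By the Hilbert--Mumford criterion, the null cone is the image of finitely many proper maps $K\times_BW'\to W$. Here $B$ is a Borel subgroup, and $W'$ is the sum of the positive weight spaces of a dominant one-parameter subgroup. A proper surjection is surjective on rational Chow groups. By localization on $K/B$, the class $\rho\gamma$ is therefore a combination, with polynomial coefficients, of Weyl translates of $\eu(W/W')/\eu(\mathfrak k/\operatorname{Lie}B)$.

After multiplication by $\varrho/\eu W$, each term is a polynomial divided by a Weyl translate of $\eu W'$. The linear parts in such a denominator lie in an open half-space. So $\rho\JJ(\gamma)$ is a polynomial by Lemma \ref{JK_lemma}(a).
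\end{proof}

We apply this to the three varieties
\begin{align*}
Y_a&=\{[X_1,X_2]+II^*=0,\ [X_a,X_3]=[X_a,X_4]=0\}\qquad(a=1,2),\\
Y_3&=\{X_3I=0,\ [X_3,X_1]=[X_3,X_2]=[X_3,X_4]=0\}.
\end{align*}

\begin{lemma}\label{three}
The hypothesis of Lemma \ref{support} holds for $Y_a$, unless $\ell$ is proportional to $\ep_a$ or to a non-negative combination of the three other $\ep_b$.
\end{lemma}
\begin{proof}
Take a common zero on $Y_a$ of the invariants in question. There $X_a$ is nilpotent, and the traces of words not containing $X_a$ vanish. For $a=3$, the entries of $I^*wI$ with $w$ not containing $X_3$ vanish too. The invariants containing $X_3$ vanish because $X_3$ is nilpotent, commutes with all $X_b$ and kills $I$.

Now let $a=1$; the case $a=2$ is the same. We use the usual argument for commutators of rank one \cite{Laffey}. The off-diagonal entries of $I^*wI$ vanish, since their weights involve $x$. Fix a weight vector $e\in U$. Let $V'$ be the span of all $wIe$, modulo its largest $X$-invariant subspace killed by $I^*$. On $V'$ we have $I^*y=\varphi(y)e$ for a linear form $\varphi$, and $[X_1,X_2]y=-\varphi(y)Ie$. Suppose that $V'\neq0$.
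\begin{itemize}[leftmargin=*]
\item If $\varphi$ vanishes on $\ker X_1$, then $\ker X_1$ is a non-zero invariant subspace of $V'$ killed by $I^*$.
\item Otherwise $Ie\in X_1V'$, and then $X_1V'$ is a proper invariant subspace containing $Ie$.
\end{itemize}
Both are impossible. Hence $V'=0$, and $I^*wI=0$ for all $w$. It follows that $II^*$ acts by zero on $V_0=\sum_wwIU$ and on $V/V_0$. On both spaces the nilpotent operator $X_1$ thus commutes with all $X_b$. So the traces of words containing $X_1$ vanish.
\end{proof}

\begin{proposition}\label{regular}
The function $Z_k$ has no pole along $\sigma=0$. Its restriction to $\sigma=0$ is invariant under $\ep_1\leftrightarrow\ep_2$ and under $\ep_3\leftrightarrow\ep_4$. For generic $x$, the only possible poles of this restriction through $\ep=(1,1,-1,-1)$ are $\ep_{13}=0$ and $\ep_{14}=0$.
\end{proposition}
\begin{proof}
Put $E_0=\Hom(U,V)_{\ep_3+\ep_+}$, $\tilde E=E_0\oplus E_2\oplus E_3\oplus E_4$ and $\gamma_1=\eu\tilde E$. The equations of $Y_1$ form a section of $E_2\oplus E_3\oplus E_4$, and $\ep_3+\ep_+=\mu+\sigma/2$. Hence $\gamma_1\in\mathfrak a(Y_1)$ and $\eu E-\gamma_1\in\sigma\,\mathfrak a(Y_1)$. By the two lemmas, $\JJ(\eu E)$ and $\JJ(\gamma_1)$ have no pole along $\sigma=0$ and agree there.

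The next step is a simple case of localization by a cosection, cf.\ \cite{KL,OT}. Consider the section $\omega$ of $\tilde E$ and the bundle map $\omega^\vee:\tilde E\to\mathbb C_\sigma$ given by
\begin{align*}
\omega&=(X_3I,\ [X_1,X_2]+II^*,\ [X_1,X_3],\ [X_1,X_4]),\\
\omega^\vee(y_0,y_2,y_3,y_4)&=2\tr(I^*X_4y_0)+\tr\big(y_2[X_3,X_4]+y_3[X_4,X_2]+y_4[X_2,X_3]\big).
\end{align*}
The Jacobi identity gives $\omega^\vee(\omega)=\tr I^*(X_3X_4+X_4X_3)I$. This is zero, because $I^{**}=-I$ makes the operator skew-adjoint.

For $a=2,3$ split $\tilde E=E'\oplus E''$ with $E'=E_0\oplus E_a$, and put $\gamma_a=\eu(E')\eu(E''_{-\sigma})$. Up to sign, $\gamma_a$ is the Euler class of $E'\oplus\Hom(E'',\mathbb C_\sigma)$. This bundle has the section $(\omega_{E'},\omega^\vee|_{E''})$, whose zeros lie in $Y_a$. So $\gamma_a\in\mathfrak a(Y_a)$. Moreover,
$$\gamma_1-\gamma_a=\sigma\,\eu(E')\,\gamma'',\qquad\gamma''=\frac{\eu(E'')-\eu(E''_{-\sigma})}\sigma,$$
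and $\gamma''$ is a universal polynomial in $\sigma$ and the Chern roots of $E''$. On $W\setminus(Y_1\cup Y_a)$, the class $\eu(E')$ is pushed forward from the zero set of $\omega_{E'}$. On that set, $\omega_{E''}$ and $\omega^\vee|_{E''}$ vanish nowhere and compose to zero. Two Chern roots of $E''$ are therefore $0$ and $\sigma$, and this substitution makes the polynomial $\gamma''$ vanish identically. Thus $\gamma_1-\gamma_a\in\sigma\,\mathfrak a(Y_1\cup Y_a)$, and the two lemmas give
$$\JJ(\eu E)=\JJ(\gamma_1)=\JJ(\gamma_2)=\JJ(\gamma_3)\qquad\text{on }\sigma=0.$$

The class $\gamma_2$ is $\gamma_1$ with $\ep_1\leftrightarrow\ep_2$, which proves the first symmetry. The second is visible in Definition \ref{def_Z}. By Lemma \ref{three}, a pole of $\JJ(\gamma_1)$ that is independent of $x$ and passes through $(1,1,-1,-1)$ restricts on $\sigma=0$ to $n\ep_{14}+n'\ep_{13}=0$ with $n,n'\geq0$. For $\JJ(\gamma_3)$ it restricts to $n\ep_{14}-n'\ep_{13}=0$ with $n,n'\geq0$. Only $\ep_{13}=0$ and $\ep_{14}=0$ are on both lists.
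\end{proof}

\subsection{List of leading configurations}
In this subsection and the next, we fix $\ep_1,\ep_2,x_1,\dots,x_N$ linearly independent over $\mathbb Q$. We expand $Z_k$ at the point $\ep^0+se$, where
$$\ep^0=(\ep_1,\ep_2,-\ep_1,-\ep_2),\qquad e=(e_1,e_2,e_3,e_4),\qquad\delta_1:=e_1+e_3,\quad\delta_2:=e_2+e_4.$$
For positive $e$ we may use Lemma \ref{JK_lemma}(c); the Laurent coefficients are rational in $e$. We absorb the sign $(-1)^\nu=(-1)^{\dim\mathfrak k+\dim\mathfrak s}$ of \eqref{geom} by reversing the signs of all weights of $E_4$ and of $\mathfrak k_{\ep_4}$.

Write $[w]$ for the character of weight $w$, and $t_a=[\ep_a]$. At a point $\phi=v$, we identify $V$ with its character, an even non-negative function of finite support on $\mathbb C$. The factors of the integrand at $(v,\ep^0)$ are then the weights of
$$\chi=\mathfrak k\,(1+t_1t_2-t_1^{-1}-t_2)+\mathfrak s\,(1+t_1^{-1}t_2-t_1-t_2)+VU\,([-\ep_-]-[\ep_+]),$$
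where the $r$ Cartan weights in the first term account for the factor $s^r$ in Lemma \ref{JK_lemma}(c). So the contribution of $v$ is $O(s^{d(v)})$, with $d(v)$ the coefficient of $[0]$ in $\chi$.

Let $\sC=([\ep_+]+[-\ep_+]-[\ep_-]-[-\ep_-])V$ be the mixed second difference of $V$, and let the superscript $[2]$ denote doubling of all weights. From $2\mathfrak k=V^2-\kappa V^{[2]}$ and $2\mathfrak s=V^2+\kappa V^{[2]}$ one obtains
\begin{equation}\label{chi}
(1-t_2^{-1})\,\chi=\mathsf A:=\tfrac12\big(\sC^2-\kappa\,\sC^{[2]}\big)-\sC\,U.
\end{equation}
A \textit{$p\times q$ rectangle with centre $z$} is the set of points $z+(i-\frac{p+1}2)\ep_1+(j-\frac{q+1}2)\ep_2$ with $1\leq i\leq p$ and $1\leq j\leq q$. We put
$$P=p\ep_1,\qquad Q=q\ep_2,\qquad S=\frac{P+Q}2,\qquad D=\frac{P-Q}2.$$
The mixed difference of the rectangle is $[z]\,\sC_0$, where $\sC_0=[S]+[-S]-[D]-[-D]$.

\begin{lemma}\label{list}
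For $k\geq1$ and any $v\in\mathbb C^r$ we have $d(v)\geq1$. Equality holds exactly in the following two cases.
\begin{enumerate}[leftmargin=*]
\item \textup{(Framed)} $V=R\cup(-R)$, where $R$ is a rectangle with centre $x+S$ and $x\in\{\pm x_1,\dots,\pm x_N\}$.
\item \textup{(Centred)} $V$ is a rectangle with centre $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\mathsf A$ is even, \eqref{chi} shows that $\chi$ and its dual add up to $\mathsf A$. Therefore
$$d(v)=\frac14\sum_w\sC(w)^2\pm\frac14\sC(0)-\sum_{j}\sC(x_j),$$
with the plus sign for $SO(2N)$ only. We split this sum over pairs $\{\mathcal O,-\mathcal O\}$ of cosets of $\mathbb Z\ep_1+\mathbb Z\ep_2$. Suppose that $\sC\neq0$ on $\mathcal O$. All row and column sums of $\sC$ vanish, so it has at least four non-zero values on $\mathcal O$. It has exactly four, all equal to $\pm1$, only when it comes from a single rectangle. There are three cases.
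\begin{itemize}[leftmargin=*]
\item $\mathcal O\neq-\mathcal O$, and $\mathcal O$ contains no $\pm x_j$. We call such a pair \textit{free}. It contributes $\frac12\sum_{\mathcal O}\sC^2\geq2$, with equality only for a rectangle.
\item $\mathcal O$ contains $x=\pm x_j$. The pair contributes $\frac12\sum_{\mathcal O\setminus\{x\}}\sC^2+\frac12(\sC(x)-1)^2-\frac12\geq1$. Equality means a rectangle with centre $x\pm S$, and the two signs are exchanged by $(R,x)\mapsto(-R,-x)$.
\item $\mathcal O=-\mathcal O$. If $0\notin\mathcal O$ or $\sC(0)=0$, the contribution is at least $1$, with equality only for a centred rectangle. Otherwise $\sC(0)=2(V(\ep_+)-V(\ep_-))$ is a non-zero even integer, so $\frac14(\sC(0)^2\pm\sC(0))\geq\frac12$. There are then at least four further non-zero values, and the contribution exceeds $1$.\qedhere
\end{itemize}
\end{proof}

In both cases the weights of $V$ are distinct, so the configuration comes from exactly $2^rr!$ points $v$. Its contribution to the coefficient of $s$ in $Z_k$ is therefore
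\begin{equation}\label{contribution}
2^{-\nu}\,\mathcal N\,J,\qquad J:=\text{the mean of }\JK_{\eta'}\Phi\text{ over all signed permutations }\eta'\text{ of }\eta.
\end{equation}
Here $\mathcal N$ is the product of the non-zero weights of $\chi$. The function $\Phi(u)$ is the product of the vanishing factors of the integrand, evaluated at $(v+su,\ep^0+se)$ and each divided by $s$.

We first compute $\mathcal N$. From now on, an upper sign refers to $SO(2N)$, and a lower sign to $SO(2N+1)$ and $USp(2N)$. Put
$$\Gamma^\pm(z)=\frac{P^2-Q^2}{P^2Q^2}\,\frac{4z^2(4z^2-(P\pm Q)^2)}{(4z^2-P^2)(4z^2-Q^2)}\,\frac{\Pi(z+D)\Pi(z-D)}{\Pi(z+S)\Pi(z-S)},\qquad
\Lambda^\pm(P,Q)=\Big(\frac1Q\pm\frac1P\Big)\frac{\Pi(D)}{\Pi(S)}.$$

\begin{lemma}\label{nonzero}
For a framed rectangle, $\mathcal N=-\Res_{z=x+S}\Gamma^\pm(z)$. For a centred rectangle, $\mathcal N$ equals $-\Lambda^+$ for $SO(2N)$, $(-1)^{q-1}\Lambda^-$ for $SO(2N+1)$, and $-\Lambda^-$ for $USp(2N)$.
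\end{lemma}
\begin{proof}
Let $\{w\}=[w]+[-w]-[w-Q]-[Q-w]$. Then
$$\frac{\{w\}}{1-t_2^{-1}}=\sum_{j=0}^{q-1}[w-j\ep_2]-\sum_{j=1}^q[j\ep_2-w].$$
The product of these weights telescopes to $(-1)^{q-1}w/(Q-w)$. For $w=0$, the product of the non-zero ones is $(-1)^{q-1}/Q$.

For a centred rectangle, $\frac12(\sC_0^2-\kappa\sC_0^{[2]})=\{0\}-\{\kappa P\}$, which by \eqref{chi} gives the factor $\kappa/P-1/Q$. A zero weight of $U$ adds $-\{S\}$ to $\mathsf A$ and gives $(-1)^{q-1}(Q-P)/(Q+P)$. The factors containing $x_j$ form a rational function of $x_j$ tending to $1$ at infinity. Its divisor can be read from $\mathsf A$, so it equals $(x_j^2-D^2)/(x_j^2-S^2)$.

For a framed rectangle, first let its centre $z$ be generic. The part of $\mathsf A$ that is free of $z$ is $\sC_0^2=2\{0\}-\{P\}-\{-P\}$, which gives $(P^2-Q^2)/(P^2Q^2)$. The other factors form a rational function of $z$ tending to $1$, with divisor given by $\frac12[2z](\sC_0^2-\kappa\sC_0^{[2]})-[z]\sC_0U$. The whole product is thus $\Gamma^\pm(z)$. At $z=x+S$ exactly one more factor vanishes, namely the denominator $x+S-z$.
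\end{proof}

To describe $\Phi$, write the perturbed weights of $V$ as $b+su_b$, with $u_{-b}=-u_b$. Up to the sign reversals made above, its factors are as follows.
\begin{itemize}[leftmargin=*]
\item A pair of weights with $b'=b+\ep_a^0$ gives the denominator $e_a+u_b-u_{b'}$.
\item A pair with $b'=b+\ep_1^0+\ep_a^0$, where $a\geq2$, gives the numerator $e_1+e_a+u_b-u_{b'}$. For $a=3$ these amount to $\delta_1^{r+\nu}$.
\item The pairs $(b,b')$ and $(-b',-b)$ count once. A pair with $b'=-b$ counts only if the relevant summand of $W$ or $E$ is a symmetric square.
\item A framed rectangle has the extra denominator $\frac12(e_1+e_2)-u_{x+\ep_+}$. A centred rectangle for $SO(2N+1)$ with $p,q$ even has the extra factor $(e_3-e_4+2u_{\ep_-})/(e_1+e_2-2u_{\ep_+})$.
\end{itemize}

\begin{lemma}\label{peel}
For a framed rectangle, $J=\frac12\delta_1(-\delta_1/\delta_2)^{q-1}$. For centred rectangles, the values $J=J_{p,q}$ satisfy $J_{p+2,q}=J_{p,q}$.
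\end{lemma}
\begin{proof}
We first determine the dependence on $\eta$. For primitive $\xi$, the degree of $\Phi(u+t\xi)$ in $t$ is $d(v)-d(v+t\xi)$, with $t$ generic. The configuration $v+t\xi$ has a free pair of cosets. So the degree is at most $-2$, unless that configuration is a single rectangle and its negative, in which case it is $-1$. The exceptional $\xi$ move the whole of $R$ in the framed case. In the centred case they move the right half ($p$ even) or the upper half ($q$ even).

For an exceptional $\xi$, the function $\Phi_\xi$ is a constant times the product of the factors vanishing at $v+t\xi$. Any further direction creates at least two free pairs, so $\Phi_\xi$ has degree at most $2-4=-2$ along it. Applying Lemma \ref{JK_lemma}(b) to $\Phi$ and to $\Phi_\xi$, we get
\begin{equation}\label{walls}
\JK_\eta\Phi=J+\sum_{\xi\text{ exceptional}}J_\xi\sgn\eta(\xi),
\end{equation}
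with coefficients independent of $\eta$. The constant term is $J$ because $-1$ is a signed permutation.

Now let $p\geq2$ in the framed case and $p\geq3$ in the centred case. Take the variables $v_1,\dots,v_q$ of the last column as coordinates, and let $u_1,\dots,u_q$ belong to the column before it. The last column, together with its mirror image, contributes to $\Phi$ the factor
$$\prod_{j=1}^q\frac{\delta_1}{h_jh_j'}\prod_{j=1}^{q-1}\frac{(h_j+y_j)(h_{j+1}+y_j')}{y_jy_j'},\qquad
\begin{aligned}h_j&=e_1+u_j-v_j,&y_j&=e_2+v_j-v_{j+1},\\h_j'&=e_3+v_j-u_j,&y_j'&=e_4+v_{j+1}-v_j.\end{aligned}$$
Perturb the constants in all denominators generically, keeping the numerators in the displayed form. Choose $\eta$ with negative coefficients on $v_1,\dots,v_q$. For an admissible $\beta$, let $M=\{j:h_j\notin\beta\}$.

If $M\neq\emptyset$, then some form in $\beta$ has a negative sum of coefficients on $\{v_j:j\in M\}$. It must be a $y_j$ with $h_j\in\beta$, or a $y_j'$ with $h_{j+1}\in\beta$. So the numerator vanishes at $\phi_\beta$. The same happens if $M=\emptyset$ and $\beta$ contains some $y_j$ or $y_j'$.

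The remaining $\beta$ consist of all the $h_j$ and a set admissible for the shorter rectangle and the form $\bar\eta=\eta|_{v_j=u_j}$. The residue of the displayed factor at $h_1=\dots=h_q=0$ tends to $1$ as the perturbation is removed. Hence $\JK_\eta\Phi$ equals $\JK_{\bar\eta}$ of the shorter rectangle. The form $\bar\eta$ is arbitrary, and it has the same values as $\eta$ on the exceptional vectors. By \eqref{walls}, $J$ does not change.

A framed rectangle is thus reduced to one column, for which
$$\Phi=\frac{(-1)^{q-1}\delta_1^q}{(\frac12(e_1+e_2)-v_1)\prod_{j<q}y_jy_j'}.$$
If all coefficients of $\eta$ are negative, there is one admissible set, and it gives $\delta_1(-\delta_1/\delta_2)^{q-1}$. For $-\eta$ there is none.
\end{proof}

\subsection{Two small examples}
Only the following centred rectangles have to be evaluated directly.

\begin{example}\label{small1}
The $1\times1$ rectangle occurs only for $USp(2N)$, and $J_{1,1}=\Phi=\delta_1$. For the $2\times1$ rectangle, $\Phi=\delta_1/(e_1-2u)$ if $\kappa=1$ and $\Phi=\delta_1/(e_3+2u)$ if $\kappa=-1$. In either case one sign of $\eta$ gives $\delta_1/2$ and the other gives $0$. So $J_{2,1}=\delta_1/4$.
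\end{example}

\begin{example}\label{small2}
For the $2\times2$ rectangle put $u=u_{\ep_+}+u_{\ep_-}$ and $u'=u_{\ep_+}-u_{\ep_-}$. Then
$$\Phi=\frac{\delta_1^2\,F_0}{(e_1-u)(e_3+u)(e_2-u')(e_4+u')},\qquad
F_0=\begin{cases}u+u'-e_1-e_2&\text{for }SO(2N),\\u'-u+e_4-e_3&\text{for }SO(2N+1),\\u'-u+e_1+e_4&\text{for }USp(2N).\end{cases}$$
There are four chambers, each with one admissible set, of determinant $2$. So $J_{2,2}$ is $\delta_1/(2\delta_2)$ times the mean of $F_0$ over $u\in\{e_1,-e_3\}$, $u'\in\{e_2,-e_4\}$. The three means are $-\frac12(\delta_1+\delta_2)$, $\frac12(\delta_2-\delta_1)$ and $\frac12(\delta_1+\delta_2)$. At $\delta_2=-\delta_1$ we get $J_{2,2}=0$, $\delta_1/2$ and $0$ respectively.
\end{example}

\subsection{The first-order term}
We now regard $P,Q$ as free variables. Define two functions, both antisymmetric in $P,Q$ and homogeneous of degree $-1$ in $(P,Q,x)$:
\begin{equation}\label{zeta}
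\zeta^\pm(P,Q)=-\frac12\sum_{x=\pm x_j}\Res_{z=x+S}\Gamma^\pm(z)\mp\frac14\big(\Lambda^\pm(2P,Q)-\Lambda^\pm(2Q,P)\big),\qquad\zeta^0(P,Q)=-\frac12\Lambda^-(P,Q).
\end{equation}

\begin{theorem}\label{first}
Let $k\geq1$ and restrict $Z_k$ to $\sigma=0$. Then $Z_k$ vanishes on $\ep_{13}=0$. If $Z_k'$ denotes its derivative there with respect to $\ep_{13}$, then
$$\sum_{k\geq1}Z_k'\,\qq^k=\sum_{p,q\geq1}\begin{cases}
\qq^{pq}\zeta^+(p\ep_1,q\ep_2)&\text{for }SO(2N),\\
\qq^{pq}\zeta^-(p\ep_1,q\ep_2)+2\qq^{2pq}\zeta^0(2p\ep_1,2q\ep_2)&\text{for }SO(2N+1),\\
\qq^{2pq}\zeta^-(p\ep_1,q\ep_2)+\qq^{pq}\zeta^0(p\ep_1,q\ep_2)&\text{for }USp(2N).\end{cases}$$
For generic $x$, the function $Z_k$ is holomorphic near $\ep=(1,1,-1,-1)$, and
\begin{equation}\label{round}
\partial_m^2Z_k|_{m=0}=(\ep_1\partial_{\ep_1}-\ep_2\partial_{\ep_2})Z_k'\big|_{\ep_1=\ep_2=1}.
\end{equation}
\end{theorem}
\begin{proof}
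By Proposition \ref{regular}, the denominator of $Z_k$ is a product of linear forms not proportional to $\sigma$. So its expansion at $\ep^0+se$ can be specialized to generic $e$ with $\delta_2=-\delta_1$. By Lemma \ref{list} the expansion is $O(s)$. Hence $Z_k$ vanishes on $\ep_{13}=0$, and the coefficient of $s$ is $\delta_1Z_k'$.

By \eqref{contribution} and Lemmas \ref{nonzero} and \ref{peel}, the framed rectangles contribute the residue term of \eqref{zeta}, summed over $2pq=\dim V$. The functions $\Lambda^\pm(p\ep_1,q\ep_2)$ of $x$ have distinct poles, so they are linearly independent. Each $J_{p,q}$ therefore specializes to a constant multiple of $\delta_1$, and the centred rectangles contribute
$$\sum_{pq=\dim V}c_{p,q}\,\Lambda^\pm(p\ep_1,q\ep_2)$$
with constants satisfying $c_{p+2,q}=c_{p,q}$.

Exchanging $\ep_1\leftrightarrow\ep_2$ and $\ep_3\leftrightarrow\ep_4$ preserves $Z_k$ and sends $\ep_{13}$ to $-\ep_{13}$. So $Z_k'$ is antisymmetric in $\ep_1,\ep_2$, and its framed part visibly is too. It follows that $c_{q,p}=\mp c_{p,q}$. Thus $c_{p,q}$ depends only on the parities of $p$ and $q$. Let $\mathbf 1_p$ be $1$ for even $p$ and $0$ for odd $p$. Lemma \ref{nonzero} and Examples \ref{small1} and \ref{small2} give
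$$\renewcommand{\arraystretch}{1.3}\begin{array}{c|ccc|c}
&c_{1,1}&c_{2,1}&c_{2,2}&c_{p,q}\\\hline
SO(2N)&\text{absent}&-\frac14&0&-\frac14(\mathbf 1_p-\mathbf 1_q)\\
SO(2N+1)&\text{absent}&\frac14&-\frac12&\frac14(\mathbf 1_p+\mathbf 1_q)-\mathbf 1_p\mathbf 1_q\\
USp(2N)&-\frac12&-\frac14&0&\frac14(\mathbf 1_p+\mathbf 1_q)-\frac12
\end{array}$$
The terms with $\frac14$ complete $\zeta^\pm$, and the other terms give $\zeta^0$. This proves the formula for $Z_k'$.

By symmetry, $Z_k$ also vanishes on $\ep_{14}=0$. Proposition \ref{regular} now shows that $Z_k/(\ep_{13}\ep_{14})$ is holomorphic near $(1,1,-1,-1)$. On $\ep_{13}=0$ this quotient equals $Z_k'/(\ep_1-\ep_2)$. At $(1,1,-1+im,-1-im)$ it equals $Z_k/m^2$. Comparing the two limits gives \eqref{round}.
\end{proof}

\begin{remark}
Let $a\to\infty$ in a generic direction. The theorem shows that the coefficient of $\mu^2=-m^2$ in $Z_2$ tends to $\frac{51}{16}$, $\frac{47}{16}$ and $\frac{19}8$ for $SO(4)$, $SO(5)$ and $USp(4)$. For $Z_3$ and $USp(4)$ it tends to $\frac23$. These are the limits of the right-hand sides of \cite[(2.21), (2.24), (2.26), (2.27)]{DGW2}, which were obtained by direct residue computations.
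\end{remark}

\section{Lattice sums for integrated correlators: three families}

In this section $x_j=ia_j$, $P,Q>0$ and $\vartheta=P\partial_P-Q\partial_Q$. Let $\langle\cdot\rangle^\pm_y$ be the average with density proportional to
$$e^{-y\sum a_j^2}\prod_ja_j^{1\mp1}\prod_{j<l}(a_j^2-a_l^2)^2.$$
The average in \eqref{def_C} is $\langle\cdot\rangle^\pm_{2\pi\tau_2}$ for orthogonal groups and $\langle\cdot\rangle^-_{4\pi\tau_2}$ for symplectic groups.

The residue sum in \eqref{zeta} is an integral around the poles on the line $\operatorname{Re}z=S$, so it is regular when these poles collide. Formula \eqref{explicit} below then shows that $PQ\,\zeta^\pm$ and $PQ\,\zeta^0$ are polynomials divided by linear forms of real part at least $P+Q$. This justifies differentiating with respect to $P,Q$, and letting $Q\to0$, under the averages that follow.

The next proposition links such averages to lattice sums. Put
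$$T_\psi(P,Q)=\int_0^\infty e^{-rP}\psi\big(rQ+\tfrac12r^2\big)\,dr.$$

\begin{proposition}\label{sum}
Let $\zeta$ be $\zeta^\pm$ or $\zeta^0$, let $\mathcal R$ be a finite set of linear forms in $a$, and let $\psi$ be a polynomial times $e^{-x}$. Fix $\iota>0$ and one of the two averages. Suppose that, for some constant $c$, the function $\tilde\zeta=\zeta-c(\frac1P-\frac1Q)$ satisfies
\begin{itemize}[leftmargin=*]
\item $\langle\tilde\zeta\rangle_\iota=T_\psi(P,Q)-T_\psi(Q,P)$;
\item $\lim_{Q\to0}\tilde\zeta=\sum_{\alpha\in\mathcal R}P/(P^2+\alpha(a)^2)$.
\end{itemize}
Then the series
$$\mathcal F=-\sum_{\alpha\in\mathcal R}\big\langle(\log H)''(\alpha(a))\big\rangle_{2\pi\iota\tau_2}+\sum_{p,q\geq1}(\qq^{pq}+\bar\qq^{pq})\big\langle(\vartheta\zeta)(p,q)\big\rangle_{2\pi\iota\tau_2}$$
converges, and $\frac14\Delta_\tau\mathcal F=\LL[\psi]$.
\end{proposition}
\begin{proof}
With $w=\sqrt{Q^2+2x}$ we have $e^{-PQ}T_\psi(P,Q)=\int_0^\infty\psi(x)e^{-Pw}w^{-1}dx$. We insert the classical integral
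$$\frac{e^{-Pw}}w=\frac1{\sqrt{2\pi}}\int_0^\infty t^{-3/2}e^{-(P^2t+w^2/t)/2}\,dt.$$
Let $A(t)=t^{1/2}g(t)-t^{-1/2}g(1/t)$, with $g$ as in \eqref{def_L}. The first hypothesis and homogeneity give
\begin{equation}\label{A_int}
e^{-2\pi\tau_2PQ}\langle\tilde\zeta\rangle_{2\pi\iota\tau_2}=\sqrt{\tau_2}\int_0^\infty A(t)\,e^{-\pi\tau_2(P^2t+Q^2/t)}\,\frac{dt}t.
\end{equation}
The function $t^{-1/2}A(t)$ is rational and regular on $[0,\infty)$, and $A(1/t)=-A(t)$. In particular \eqref{A_int} persists at $Q=0$.

The operator $\vartheta$ kills $PQ$ and acts on the exponential on the right as $2\theta$. So, if we put
$$b(t)=-t^{1/2}A'(t),\qquad\mathcal E_{p,q}(t)=\sqrt{\tau_2/t}\;e^{2\pi ipq\tau_1}e^{-\pi\tau_2(p^2t+q^2/t)},$$
then $\qq^{pq}\langle(\vartheta\tilde\zeta)(p,q)\rangle=2\int_0^\infty b\,\mathcal E_{p,q}\,dt$ for $p\geq1$ and $q\geq0$. The product defining $H$ gives
$$-(\log H)''(z)=\sum_{p\geq1}\Big(\frac2p+2p\,\partial_p\frac p{p^2+z^2}\Big),$$
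with summand $O(z^2/p^3)$. The second hypothesis therefore yields
$$\mathcal F=-c\sum_{p,q\geq1}\Big(\frac1p+\frac1q\Big)(\qq^{pq}+\bar\qq^{pq})+\sum_{p\geq1}\Big(\frac{2|\mathcal R|}p+4\int_0^\infty b\,\mathcal E_{p,0}\,dt\Big)+\sum_{\substack{p,q\in\mathbb Z\\pq\neq0}}\int_0^\infty b\,\mathcal E_{p,q}\,dt.$$
The three series converge locally uniformly, together with their derivatives in $\tau$. The first one is harmonic.

One checks that $\Delta_\tau\mathcal E_{p,q}=\theta(\theta+1)\mathcal E_{p,q}$. The operator $\theta(\theta+1)=\partial_tt^2\partial_t$ is formally self-adjoint, and the boundary terms vanish here. Hence $\frac14\Delta_\tau$ replaces $b$ by $\frac14\theta(\theta+1)b=B_\psi$. From $B_\psi(t)=t^{-1}B_\psi(1/t)$ we get $\int B_\psi\mathcal E_{p,0}\,dt=\int B_\psi\mathcal E_{0,p}\,dt$. Also $\int B_\psi\mathcal E_{0,0}\,dt=0$, because $t^{1/2}B_\psi=-\frac14\theta(\theta^2-\frac14)A$. Consequently
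$$\frac14\Delta_\tau\mathcal F=\sum_{p,q\in\mathbb Z}\int_0^\infty B_\psi\,\mathcal E_{p,q}\,dt.$$
Poisson summation gives $\sum\mathcal E_{p,q}=\Theta(t;\tau)$. We may exchange sum and integral, since $\sum|\mathcal E_{p,q}|=O(1+1/t)$, while $B_\psi$ is $O(t)$ at $0$ and $O(t^{-2})$ at $\infty$.
\end{proof}

To verify the first hypothesis we use the kernels
$$\KK^+(u,v)=\frac{2u}{u^2-v^2}\Big\langle\frac{\Pi(v)}{\Pi(u)}\Big\rangle_1^+,\qquad\KK^-(u,v)=\frac{2v}{u^2-v^2}\Big\langle\frac{\Pi(v)}{\Pi(u)}\Big\rangle_1^-,$$
for which $\langle\Lambda^\pm(P,Q)\rangle_1^\pm=\KK^\pm(S,D)$. Write $\lambda$ for $\lambda_{2N}$ with the upper sign and for $\lambda_{2N+1}$ with the lower sign.

\begin{lemma}\label{kernel}
Let $z\in i\mathbb R$ and $h(r)=e^{-rP/2}\big(\pm\frac12-2\lambda(rQ+\frac12r^2)\big)$. Then
\begin{gather}
\KK^\pm(S+z,D+z)=\frac1Q+\int_0^\infty e^{-rz}h(r)\,dr,\label{K1}\\
\langle\Gamma^\pm(z)\rangle^\pm_1=\KK^\pm(S+z,D+z)\,\KK^\pm(S-z,D-z)-(P\leftrightarrow Q).\label{K2}
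\end{gather}
\end{lemma}
\begin{proof}
The points $y_j=-a_j^2$ form an orthogonal polynomial ensemble. Let $d\pi$ be its one-particle measure and $p_0,p_1,\dots$ its orthonormal polynomials. We have the known identity (cf.\ \cite{BOS})
\begin{equation}\label{giambelli}
\Big\langle\prod_i\frac{\Pi(v_i)}{\Pi(u_i)}\Big\rangle\det\Big[\frac1{u_i^2-v_j^2}\Big]=\det\Big[\frac1{u_i^2-v_j^2}-\sum_{n<N}p_n(v_j^2)\int\frac{p_n(y)\,d\pi(y)}{u_i^2-y}\Big].
\end{equation}
Indeed, evaluate the functions $1/(u_i^2-y)$ and $p_0,\dots,p_{N-1}$ at the points $v_j^2$ and $y_1,\dots,y_N$. The resulting Cauchy--Vandermonde determinant is $\det[p_n(y_j)]$ times the expression averaged on the left. Multiply it by $\det[p_n(y_j)]/N!$, integrate, and take a Schur complement.

In our case $p_n(-a^2)$ is $H_{2n}(a)$ for the upper sign and $H_{2n+1}(a)/a$ for the lower sign, where the $H_n$ are the orthonormal Hermite polynomials. The $1\times1$ case of \eqref{giambelli} becomes
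$$\KK^\pm(u,v)=\frac1{u-v}\pm\frac1{u+v}-2\sum_nk_n,\qquad k_n=H_n(-iv)\int\frac{H_n(a)e^{-a^2}}{u-ia}\,da,$$
where $n$ runs over the indices occurring in $\lambda$. For $\operatorname{Re}u>0$, Mehler's formula gives
$$\sum_{n\geq0}k_n\rho^n=\int_0^\infty e^{-s(u-\rho v)-s^2(1-\rho^2)/4}\,ds.$$
Put $(u,v)=(S+z,D+z)$ and $s=r/(1-\rho)$. Comparing with $\sum l_n(x)\rho^n=\frac1{1-\rho}\exp(-\frac x2\frac{1+\rho}{1-\rho})$, we find $k_n=\int_0^\infty e^{-r(z+P/2)}l_n(rQ+\frac12r^2)\,dr$. This proves \eqref{K1}.

For $u_{1,2}=S\pm z$ and $v_{1,2}=D\pm z$, the Cauchy determinant in \eqref{giambelli} equals
$$-\frac{4z^2(P^2-Q^2)}{P^2Q^2(4z^2-P^2)(4z^2-Q^2)}.$$
Multiplying by $4u_1u_2$ or by $4v_1v_2$ shows that $\langle\Gamma^\pm\rangle=\det[\KK^\pm(u_i,v_j)]$. Since $\KK^\pm(u,-v)=\pm\KK^\pm(u,v)$, this is \eqref{K2}.
\end{proof}

The three examples below prove Theorem \ref{main}.

\begin{romexample}\label{ex_D}
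We begin with $SO(2N)$, but carry both signs for later use. One has $\Res_{z=P/2}\Gamma^\pm=\mp\frac12\Lambda^\pm(2P,Q)$, and the residue at $Q/2$ follows by antisymmetry. Closing the contour to the right shows that
$$\zeta^\pm=\frac12\int_{-i\infty}^{i\infty}\big(\Gamma^\pm(z)-\Gamma^\pm(\infty)\big)\frac{dz}{2\pi i}\mp\frac12\big(\Lambda^\pm(2P,Q)-\Lambda^\pm(2Q,P)\big).$$
The integrand is bounded by $(1+|z|^2)^{-1}$ times a polynomial in $a$, so we may average under the integral. By Lemma \ref{kernel}, Fourier inversion and Plancherel's formula, $\langle\zeta^\pm\rangle^\pm_1=\Xi(P,Q)-\Xi(Q,P)$, where
\begin{align*}
\Xi(P,Q)&=\frac12\Big(\frac{h(0)}Q+\int_0^\infty h(r)^2dr\Big)\mp\frac12\Big(\frac1Q+\int_0^\infty e^{-rP/2}h(r)\,dr\Big)\\
&=-\frac{N\pm\frac14}Q-\frac1{8P}+T_{2\lambda^2}(P,Q).
\end{align*}
This is the first hypothesis of Proposition \ref{sum}, with $\iota=1$, $\psi=2\lambda^2$ and $c=N\pm\frac14-\frac18$.

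For the second hypothesis, we evaluate the residues in \eqref{zeta}. With $x,x'$ running over the $\pm x_j$,
\begin{equation}\label{explicit}
-\frac12\sum_x\Res_{z=x+S}\Gamma^\pm=\frac12\Big(\frac1P-\frac1Q\Big)\sum_x\varpi^\pm(x)\prod_{x'\neq\pm x}\Big(1+\frac{PQ}{(x-x')(x-x'+P+Q)}\Big),
\end{equation}
$$\varpi^+=\frac{(2x+P+Q)(2x+2P+2Q)}{(2x+2P+Q)(2x+P+2Q)},\qquad\varpi^-=\frac{(2x+P+Q)(2x+2P)(2x+2Q)}{2x(2x+2P+Q)(2x+P+2Q)}.$$
Subtract $c(\frac1P-\frac1Q)$ from $\zeta^\pm$ and let $Q\to0$. The factors $\varpi^\pm$ contribute $\sum_x\big(\frac1{2(2x+P)}\mp\frac1{4(x+P)}\big)$, and the two $\Lambda$-terms of \eqref{zeta} contribute the negative of this. The product contributes
$$\frac12\sum_x\sum_{x'\neq\pm x}\frac1{x-x'+P}=\sum_{\alpha\in\mathcal R}\frac P{P^2+\alpha(a)^2},\qquad\mathcal R=\{\pm a_j\pm a_l:j<l\}.$$
So Proposition \ref{sum} applies. If $\mathcal F^\pm$ denotes the corresponding series, then
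$$\tfrac14\Delta_\tau\mathcal F^+=\LL[2\lambda_{2N}^2],\qquad\tfrac14\Delta_\tau\mathcal F^-=\LL[2\lambda_{2N+1}^2].$$
By Theorem \ref{first}, the bracket in \eqref{def_C} for $SO(2N)$ is exactly $\mathcal F^+(\tau)$.
\end{romexample}

\begin{romexample}\label{ex_C}
For $USp(2N)$ we also need $\zeta^0$. Equation \eqref{K1} at $z=0$ gives
$$\langle\zeta^0\rangle_1^-=\frac12\Big(\frac1P-\frac1Q\Big)+\int_0^\infty e^{-rP/2}\lambda\big(rQ+\tfrac12r^2\big)\,dr.$$
After rescaling, this reads $\langle\zeta^0\rangle^-_2=\frac12(\frac1P-\frac1Q)+2T_\psi(P,Q)$ with $\psi(x)=\lambda_{2N+1}(2x)$. The left-hand side is antisymmetric, so $2T_\psi(P,Q)=T_\psi(P,Q)-T_\psi(Q,P)$. Furthermore,
$$\lim_{Q\to0}\frac12\Big(\frac1P-\frac1Q\Big)\Big(\frac{\Pi(D)}{\Pi(S)}-1\Big)=\sum_j\frac{2P}{P^2+4a_j^2}.$$
Proposition \ref{sum} therefore applies with $\iota=2$ and $\mathcal R=\{\pm2a_j\}$. The corresponding series $\mathcal F^0$ satisfies $\frac14\Delta_\tau\mathcal F^0=\LL[\lambda_{2N+1}(2x)]$. By Theorem \ref{first}, the bracket in \eqref{def_C} for $USp(2N)$ is $\mathcal F^0(\tau)+\mathcal F^-(2\tau)$. It remains to note that $\Delta_\tau$ commutes with $\tau\mapsto2\tau$.
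\end{romexample}

\begin{romexample}\label{ex_B}
For $SO(2N+1)$, the long roots and the terms with $\zeta^-$ give $\mathcal F^-(\tau)$. In the remaining terms we substitute $a=2a'$. The short roots become $\pm2a_j'$, the function $2\zeta^0(2P,2Q)$ at $a$ becomes $\zeta^0(P,Q)$ at $a'$, and the average becomes $\langle\cdot\rangle^-_{8\pi\tau_2}$. These terms thus add up to $\mathcal F^0(2\tau)$.

This proves the three formulas of Theorem \ref{main}. The duality statements follow from the $SL_2(\mathbb Z)$-invariance of $\Theta$.
\end{romexample}

\begin{proof}[Proof of Corollary \ref{laplace}]
Let $\theta$ act on functions of $x$ as $x\frac d{dx}$, and put $\mathcal D=\theta(\theta+1)$. This operator commutes with $\psi\mapsto B_\psi$, and $\Delta_\tau\Theta=\mathcal D\Theta$. Hence $\Delta_\tau\LL[\psi]=\LL[\mathcal D\psi]$.

For $\psi=l_il_j$, the function $g(t)$ is the coefficient of $\rho^i\rho'^j$ in $((1-\rho)(1-\rho')+t(1-\rho\rho'))^{-1}$. The diagonal of this series is $((1+t)^2-2(1+t^2)z+(1-t)^2z^2)^{-1/2}$, which is invariant under $g(t)\mapsto g(1/t)/t$. Therefore $\LL[l_j^2]=0$. We write $\equiv$ for equality modulo the span of the $l_j^2$.

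Let $\upsilon_n=l_0+\dots+l_{n-1}$. The standard relations
$$2\theta l_j=(j+1)l_{j+1}-l_j-jl_{j-1},\qquad xl_j=(2j+1)l_j-(j+1)l_{j+1}-jl_{j-1}$$
telescope to
\begin{gather*}
2\theta\lambda_n=nl_{n-1}-\upsilon_n,\qquad2(\theta+1)\upsilon_n=n(l_n+l_{n-1}),\qquad x\upsilon_n=n(l_{n-1}-l_n),\\
\mathcal D\lambda_n=\tfrac{n(n-1)}4(l_n-l_{n-2}),\qquad\mathcal D\upsilon_n=\tfrac n4(4n-x)(l_n-l_{n-1}).
\end{gather*}
Using $\mathcal D(y^2)=2y\mathcal Dy+2(\theta y)^2$, we obtain
\begin{align*}
\mathcal D(\upsilon_n^2)&\equiv n(n-1)\upsilon_{n+1}^2-2(n^2-1)\upsilon_n^2+n(n+1)\upsilon_{n-1}^2,\\
\mathcal D(2\lambda_n^2)&\equiv\tfrac{n(n-1)}4\big(2\lambda_{n+2}^2-4\lambda_n^2+2\lambda_{n-2}^2\big)+n\upsilon_{n-1}^2-(n-1)\upsilon_n^2,\\
\mathcal D\lambda_n&=\tfrac{n(n-1)}4\big(\lambda_{n+2}-2\lambda_n+\lambda_{n-2}\big).
\end{align*}
We have $\upsilon_1^2\equiv0$. Both $\psi=\upsilon_2^2$ and $\psi=\lambda_3(2x)$ have $g(t)-g(1/t)/t=2(1-t)/(1+t)^2$, which produces the kernel in \eqref{su2}. So the first line and \eqref{su_rec} show that $\mathcal U_n=\LL[\upsilon_n^2]$. The other two lines, inserted into Theorem \ref{main}, give both equations of the corollary.
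\end{proof}

For $SO(2N)$, Theorem \ref{first} says that the one-instanton term determines all the others:
$$Z_k'(\ep_1,\ep_2)=\sum_{pq=k}Z_1'(p\ep_1,q\ep_2).$$
It is tempting to expect the same rule for $E_6$, $E_7$ and $E_8$. We have no proof of this, but Proposition \ref{sum} indicates how it could lead to the lattice sums proposed in \cite{DV}.

\end{document}
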